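\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Q}[thm]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand\sq{\sqsubseteq}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\zfc{\textup{ZFC}}
\newcommand\gch{\textup{GCH}}
\newcommand\frp{\textup{FRP}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\refl}{Refl}
\DeclareMathOperator{\coll}{Coll}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
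\DeclareMathOperator{\chr}{Chr}

\title[Square and the chromatic number]{Square and incompactness for the chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of the theorem of Lambie-Hanson and Rinot that arbitrarily large incompactness gaps for the chromatic number can coexist with strong reflection principles. It rests on one implication: if $\kappa^{<\kappa}=\kappa$ and $\square(\kappa)$ holds, then there is a graph of size and chromatic number $\kappa$ whose smaller subgraphs are all countably chromatic. The argument is the same for every regular uncountable $\kappa$, and it uses no diamond, club guessing or proxy principle.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $\mathcal G=(G,E)$ be a graph. A \emph{chromatic coloring} of $\mathcal G$ is a function on $G$ that gives different values to adjacent vertices. The \emph{chromatic number} $\chr(\mathcal G)$ is the least size of the range of such a function.
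\end{defn}

\begin{defn}
For infinite cardinals $\chi<\kappa$, we write $\mathcal E(\chi,\kappa)$ if some graph of size $\kappa$ has chromatic number $\kappa$, while each of its subgraphs of size less than $\kappa$ has chromatic number at most $\chi$.
\end{defn}

De Bruijn and Erd\H{o}s \cite{dBE} showed that a finite bound on the chromatic numbers of the finite subgraphs passes to the whole graph. The statement $\mathcal E(\chi,\kappa)$ is the worst possible failure of the analogue at $\kappa$. Baumgartner \cite{Ba} forced $\mathcal E(\aleph_0,\aleph_2)$ together with $\gch$, and Foreman and Laver \cite{FL} used large cardinals to force its negation together with $\gch$. Shelah \cite{Sh90} proved that, in $L$, $\mathcal E(\aleph_0,\kappa)$ holds at every regular uncountable $\kappa$ that is not weakly compact. Rinot \cite{Ri} obtained large gaps from $\square_\lambda$ and $2^\lambda=\lambda^+$.

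Lambie-Hanson and Rinot then showed that such graphs can exist in the presence of a great deal of reflection. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{THMA}[Lambie-Hanson--Rinot, \cite{LR}]
Each of the statements below is consistent relative to large cardinals.\footnote{The hypotheses are given in Section~\ref{consistency}. None is stronger than the one used in \cite{LR}.}
\begin{enumerate}
\item $\mathcal E(\aleph_0,\aleph_{\omega+1})$ and $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$.
\item $\mathcal E(\aleph_0,\aleph_2)$ and $\frp(<\aleph_3)$.
\item $\mathcal E(\aleph_2,\kappa)$ for every regular $\kappa>\aleph_2$, and Rado's Conjecture.
\item $\mathcal E(\aleph_2,\kappa)$ for every regular $\kappa>\aleph_2$, and Martin's Maximum.
\item $\mathcal E(\chi,\kappa)$ for every regular $\kappa>\chi$, where $\chi$ is supercompact.
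\item \begin{enumerate}
\item $\mathcal E(\aleph_0,\aleph_{\omega^2+1})$ and $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$.
\item $\mathcal E(\aleph_0,\kappa)$ and $\Delta_\kappa$, for an inaccessible $\kappa$.
\end{enumerate}
\item \begin{enumerate}
\item $\mathcal E(\aleph_0,\aleph_2)$ and $\refl(E^{\aleph_2}_{\aleph_0})$.
\item $\mathcal E(\aleph_0,\aleph_{\omega+1})$ and $\refl(\aleph_{\omega+1})$.
\item $\mathcal E(\aleph_0,\kappa)$ and $\refl(\kappa)$, for $\kappa$ the least inaccessible.
\end{enumerate}
\end{enumerate}
\end{THMA}

\begin{proof}
Clauses (2) and (7)(a) are Corollary~\ref{frp}, and (6)(a) is Corollary~\ref{fh}. Clause (1) is Theorem~\ref{chang}, (5) is Theorem~\ref{supercompact}, and (3) and (4) are Corollary~\ref{mm}. Finally, (7)(b) and (7)(c) are Theorem~\ref{stationary}, and (6)(b) is Theorem~\ref{delta}.
\end{proof}

All the graphs come from a single theorem of $\zfc$, whose hypothesis is the following form of Todorcevic's square principle.

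\begin{defn}[\cite{BR}]\label{square}
Let $\chi<\kappa$ be infinite regular cardinals. A \emph{$\square(\kappa,{\sq_\chi})$-sequence} is a sequence $\langle C_\alpha\mid\alpha<\kappa\rangle$ such that:
\begin{enumerate}
\item $C_0=\emptyset$, $C_{\alpha+1}=\{\alpha\}$, and $C_\alpha$ is a club in $\alpha$ whenever $\alpha$ is a limit ordinal;
\item if $\otp(C_\alpha)\ge\chi$, then $C_{\bar\alpha}=C_\alpha\cap\bar\alpha$ for all $\bar\alpha\in\acc(C_\alpha)$;
\item there is no \emph{thread}, that is, no club $D\s\kappa$ with $D\cap\alpha=C_\alpha$ for all $\alpha\in\acc(D)$.
\end{enumerate}
The principle $\square(\kappa,{\sq_\chi})$ says that such a sequence exists. For $\chi=\aleph_0$, it is $\square(\kappa)$.
\end{defn}

\begin{THMB}
Suppose that $\chi<\kappa$ are infinite regular cardinals, $\kappa^{<\kappa}=\kappa$, and $\square(\kappa,{\sq_\chi})$ holds. Then $\mathcal E(\chi,\kappa)$ holds.
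\end{THMB}

This also strengthens Theorems B and C of \cite{LR}. Those assume $\gch$ and $\square(\lambda^+,{\sq_\chi})$, and for regular $\lambda$ they reach chromatic number $\lambda^+$ only under an additional reflection hypothesis.

Let us compare the two proofs. In \cite{LR}, as in the recent exposition \cite[\S2.1]{BRY}, the neighbors of $\beta$ below $\beta$ are read off from $C_\beta$. To make the chromatic number large, the sequence must therefore predict colorings. This is the role of the proxy principles, which are obtained through postprocessing functions and $\diamondsuit$, or verified for a generic sequence. Here we isolate a condition on neighborhoods, \emph{thinness}, that keeps small subgraphs $\chi$-chromatic, and we use \emph{all} thin neighborhoods. There is then nothing to predict, and any square sequence will do. The price is the hypothesis $\kappa^{<\kappa}=\kappa$, which the proxy-based construction does not need, but which is easy to arrange in each clause of Theorem~A.

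Several ingredients have earlier sources. Adding a vertex over every admissible transversal is the idea of Zykov's graphs \cite{Zy}, and Shelah \cite{Sh13} already obtained incompactness with cardinal arithmetic in place of a prediction principle. The use of coherence to bound the chromatic number of small subgraphs is due to Rinot \cite{Ri}, and the division of colors into bounded and unbounded ones in Lemma~\ref{large} follows \cite{Ri,LR}. Lemma~\ref{small} uses Todorcevic's walks \cite{To87}. Lemma~\ref{amenable} is an instance of the amenability of square sequences, from Brodsky and Rinot \cite{BR}. The posets of Section~\ref{forcing} are standard, and they are also the ones used in \cite{LR}.

\subsection*{Organization of this paper}
Section~\ref{graphs} contains the proof of Theorem~B. In Section~\ref{forcing}, we prove the facts about forcing square sequences that we need. In Section~\ref{consistency}, we deduce Theorem~A. The results quoted there concern only large cardinals, reflection and squares, and none of them mentions graphs. The results of \cite{LR} on coloring numbers and chromatic spectra are not needed for Theorem~A, and we do not treat them.

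\subsection*{Notation}
For a set of ordinals $C$, let $\acc(C):=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$. We let $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$, and define $E^\kappa_{<\theta}$ similarly. For a stationary $S\s\kappa$, $\refl(S)$ says that each stationary subset of $S$ is stationary in some $\alpha<\kappa$ of uncountable cofinality.

A poset is \emph{$\sigma$-strategically closed} if Player II can always continue in the game of length $\sigma$ in which two players build a decreasing sequence of conditions, II moving at even and limit stages and opening with the trivial condition. We write $\add(\kappa,1)$ for the poset adding a Cohen subset to a regular $\kappa$. It is $\kappa$-directed closed and forces $\kappa^{<\kappa}=\kappa$. Our reference for iterated forcing is \cite{Cu}.

\section{Incompactness for the chromatic number}\label{graphs}

Throughout this section, $\chi<\kappa$ are infinite regular cardinals, and $\langle C_\alpha\mid\alpha<\kappa\rangle$ is a $\square(\kappa,{\sq_\chi})$-sequence.

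\subsection{Thin sequences}

\begin{defn}
A \emph{block} is a nonempty bounded subset of $\kappa$. A family $\mathcal A$ of blocks is \emph{unbounded} if $\sup\{\min(a)\mid a\in\mathcal A\}=\kappa$. A sequence of blocks $\langle a_i\mid i\in X\rangle$ is \emph{thin} if, for every $\delta<\kappa$,
$$|\{i\in X\mid a_i\cap C_\delta\neq\emptyset\}|<\chi.$$
\end{defn}

\begin{lemma}[cf.~\cite{BR}]\label{amenable}
Suppose that $D$ is a club in $\kappa$ and $\theta\in[\chi,\kappa)$ is regular. Then, for some $\beta\in E^\kappa_\theta$, the set $(D\cap\beta)\setminus C_\beta$ is cofinal in $\beta$.
\end{lemma}

\begin{proof}
Otherwise, Fodor's lemma gives $\varepsilon<\kappa$ and a stationary $S\s E^\kappa_\theta\cap\acc(D)$ above $\varepsilon$ such that $D\cap[\varepsilon,\beta)\s C_\beta$ for all $\beta\in S$. If $\alpha<\beta$ are in $S$, then $\alpha\in\acc(C_\beta)$ and $\otp(C_\beta)\ge\chi$, so $C_\alpha=C_\beta\cap\alpha$. Thus $T:=\bigcup_{\beta\in S}C_\beta$ is a club, and $T\cap\beta=C_\beta$ for all $\beta\in S$. Each $\alpha\in\acc(T)$ belongs to $\acc(C_\beta)$ for some $\beta\in S$, so $C_\alpha=T\cap\alpha$. Hence $T$ is a thread, which is a contradiction.
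\end{proof}

\begin{lemma}\label{selection}
Suppose that $\theta<\kappa$ is a cardinal and $\langle\mathcal A_i\mid i<\theta\rangle$ is a sequence of unbounded families of blocks. Then there is a thin sequence $\langle a_i\mid i<\theta\rangle$ with $a_i\in\mathcal A_i$ for all $i<\theta$.
\end{lemma}

\begin{proof}
We argue by induction on $\theta$. If $\theta<\chi$, then any choice is thin.

$\br$ Suppose that $\theta\ge\chi$ is regular. Let $D$ be the club of limit $\eta<\kappa$ such that, for all $\xi<\eta$ and $i<\theta$, some member of $\mathcal A_i$ is contained in $(\xi,\eta)$. Let $\beta$ be given by Lemma~\ref{amenable}. As $\cf(\beta)=\theta$, we can recursively choose $\eta_i\in(D\cap\beta)\setminus C_\beta$, for $i<\theta$, so that
$$\xi_i:=\sup(C_\beta\cap\eta_i)>\sup\nolimits_{j<i}\eta_j.$$
Since $C_\beta$ is closed, $\xi_i\in C_\beta$ and $\xi_i<\eta_i$. Pick $a_i\in\mathcal A_i$ with $a_i\s(\xi_i,\eta_i)$. Then $C_\beta$ misses every $a_i$.

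Suppose that some $C_\delta$ meets $a_i$ for all $i$ in a set $X\s\theta$ of order type $\chi$. Put $\eta:=\sup_{i\in X}\xi_i$. Both $C_\beta\cap\eta$ and $C_\delta\cap\eta$ are cofinal in $\eta$ and have order type at least $\chi$. Therefore
$$C_\delta\cap\eta=C_\eta=C_\beta\cap\eta.$$
But for $i\in X$, the set $a_i\s\eta$ meets $C_\delta$ and misses $C_\beta$. This is a contradiction.

$\br$ Suppose that $\theta>\chi$ is singular. Partition $\theta$ into nonempty sets $\langle X_j\mid j<\cf(\theta)\rangle$, each of size less than $\theta$. Let $\mathcal B_j$ consist of the unions of the thin sequences in $\prod_{i\in X_j}\mathcal A_i$. This is a family of blocks. It is unbounded, because the induction hypothesis still applies after we discard from each $\mathcal A_i$ the blocks that start below a given ordinal.

Use the induction hypothesis once more to choose a thin $\langle b_j\mid j<\cf(\theta)\rangle$ with $b_j\in\mathcal B_j$. Write $b_j=\bigcup_{i\in X_j}a_i$, where $\langle a_i\mid i\in X_j\rangle\in\prod_{i\in X_j}\mathcal A_i$ is thin. Any $C_\delta$ meets $b_j$ for fewer than $\chi$ many $j$, and, for each of these, it meets $a_i$ for fewer than $\chi$ many $i\in X_j$. As $\chi$ is regular, $\langle a_i\mid i<\theta\rangle$ is thin.
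\end{proof}

\subsection{The graph}

Assume now that $\kappa^{<\kappa}=\kappa$. By an \emph{interval} we mean a set $[\xi,\eta]$ with $\xi\le\eta<\kappa$. Let $\langle(I_\beta,N_\beta)\mid\beta<\kappa\rangle$ list all pairs $(I,N)$, where $I$ is an interval and $N\in[\kappa]^{<\kappa}$, in such a way that each pair appears cofinally often.

\begin{defn}
An ordinal $\beta<\kappa$ is \emph{active} if:
\begin{itemize}
\item for all $\alpha\in N_\beta$, we have $\alpha<\beta$ and $I_\alpha\s I_\beta$;
\item the sequence $\langle I_\alpha\mid\alpha\in N_\beta\rangle$ is thin.
\end{itemize}
Let $\mathcal G$ be the graph on $\kappa$ whose edges are the pairs $\{\alpha,\beta\}$ with $\beta$ active and $\alpha\in N_\beta$.
\end{defn}

\begin{lemma}\label{small}
Every $X\in[\kappa]^{<\kappa}$ spans a subgraph of chromatic number at most $\chi$.
\end{lemma}

\begin{proof}
Fix $\gamma<\kappa$ with $I_\beta\s\gamma$ for all $\beta\in X$. Given an interval $I\s\gamma$, walk from $\gamma$ towards $I$, as follows. Let $\delta_0(I):=\gamma$. If $C_{\delta_n(I)}$ misses $I$, let $\delta_{n+1}(I)$ be the least element of $C_{\delta_n(I)}$ above $I$. It exists because $\delta_n(I)>\max(I)$. These ordinals decrease, so we reach an $n<\omega$ for which $C_{\delta_n(I)}$ meets $I$. Denote this $n$ by $k(I)$.

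Suppose that $J\s I$ are intervals. A set that misses $I$ also misses $J$, and its least element above $J$ is its least element above $I$. So $\delta_n(J)=\delta_n(I)$ for all $n\le k(I)$. In particular,
\begin{equation}\tag{$*$}
\text{if }J\s I\text{ and }k(J)=k(I)=n,\text{ then }J\text{ meets }C_{\delta_n(I)}.
\end{equation}

For $n<\omega$, let $X_n:=\{\beta\in X\mid k(I_\beta)=n\}$. If $\beta\in X_n$ and $\alpha\in X_n\cap\beta$ is adjacent to $\beta$, then $\beta$ is active, $\alpha\in N_\beta$, and, by $(*)$, $I_\alpha$ meets $C_{\delta_n(I_\beta)}$. By thinness, there are fewer than $\chi$ such $\alpha$ for each $\beta$. So we can color $X_n$ with $\chi$ colors by recursion, always picking a color that no earlier neighbor has. Disjoint sets of colors for the different $X_n$ give a chromatic coloring of $X$ into $\omega\times\chi$.
\end{proof}

\begin{lemma}\label{large}
$\chr(\mathcal G)=\kappa$.
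\end{lemma}

\begin{proof}
Let $c:\kappa\to\theta$, with $\theta<\kappa$. Let $H$ be the set of $i<\theta$ for which the family $\{I_\alpha\mid c(\alpha)=i\}$ is unbounded. As $\kappa$ is regular, there is $\varepsilon<\kappa$ such that $c(\alpha)\in H$ whenever $\min(I_\alpha)\ge\varepsilon$.

By Lemma~\ref{selection}, we can choose $\alpha_i$, for $i\in H$, so that $c(\alpha_i)=i$, $\min(I_{\alpha_i})\ge\varepsilon$, and $\langle I_{\alpha_i}\mid i\in H\rangle$ is thin. Let $N:=\{\alpha_i\mid i\in H\}$, and let $I$ be an interval with minimum $\varepsilon$ that contains every $I_{\alpha_i}$. Find $\beta>\sup(N)$ with $(I_\beta,N_\beta)=(I,N)$. Then $\beta$ is active, and $i:=c(\beta)$ is in $H$. So $\beta$ is adjacent to $\alpha_i$, which has the same color.
\end{proof}

Lemmas \ref{small} and \ref{large} prove Theorem~B.

\begin{cor}\label{inL}
If $\kappa=\kappa^{<\kappa}$ is a regular uncountable cardinal that is not weakly compact in $L$, then $\mathcal E(\aleph_0,\kappa)$ holds.
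\end{cor}

\begin{proof}
Any regular uncountable $\kappa$ that is not weakly compact in $L$ satisfies $\square(\kappa)$ \cite{To87}. Now apply Theorem~B.
\end{proof}

In particular, the conclusion of the Foreman--Laver theorem implies that $\aleph_2$ is weakly compact in $L$.

\begin{Q}
Can the hypothesis $\kappa^{<\kappa}=\kappa$ be removed from Theorem~B?
\end{Q}

\section{Forcing constructions}\label{forcing}

\subsection{Adding a square sequence}

Fix infinite regular cardinals $\chi<\kappa$.

\begin{defn}
The conditions of $\mathbb P(\kappa,\chi)$ are the sequences $p=\langle C^p_\alpha\mid\alpha\le\gamma^p\rangle$ that satisfy Clauses (1) and (2) of Definition~\ref{square}, where $\gamma^p<\kappa$ is zero or a limit ordinal. They are ordered by end-extension. We call $C^p_{\gamma^p}$ the \emph{top} of $p$.
\end{defn}

Say that $\alpha\le\gamma^p$, zero or a limit ordinal, is \emph{coherent} in $p$ if $C^p_{\bar\alpha}=C^p_\alpha\cap\bar\alpha$ for all $\bar\alpha\in\acc(C^p_\alpha)$. For $\chi=\aleph_0$ this is automatic. There are two basic ways to build conditions $q$ in which $\gamma^q$ is coherent.
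\begin{itemize}
\item If $\alpha$ is coherent in $p$, let $p[\alpha]$ be the extension $q$ of $p$ with $\gamma^q=\gamma^p+\omega$ whose top is $C^p_\alpha\cup\{\alpha\}\cup\{\gamma^p+n\mid0<n<\omega\}$.
\item Take a strictly decreasing sequence of conditions $p$, of limit length less than $\kappa$, in each of which $\gamma^p$ is coherent, and whose tops end-extend one another. Its \emph{canonical limit} is the union of the conditions, with the union of their tops as the new top.
\end{itemize}

\begin{lemma}[folklore]\label{poset}
$\mathbb P(\kappa,\chi)$ is $\chi$-directed closed and $\kappa$-strategically closed, and it forces $\square(\kappa,{\sq_\chi})$.
\end{lemma}

\begin{proof}
A directed set of conditions is a chain. If it has size less than $\chi$ and no strongest element, then its union becomes a condition once we add a top of order type less than $\chi$. In the game, II answers $p$ with $p[\gamma^r]$, where $r$ is her previous move, and at limit stages she plays the canonical limit of her previous moves. This strategy wins, and it also shows that the generic sequence has length $\kappa$.

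Finally, suppose that $p_0$ forces $\dot D$ to be a club in $\kappa$. Choose $p_{n+1}\le p_n$ forcing that $\dot D$ meets $(\gamma^{p_n},\gamma^{p_{n+1}})$, and let $\gamma:=\sup_{n<\omega}\gamma^{p_n}$. Extend $\bigcup_{n<\omega}p_n$ by the top $\{\gamma^{p_n}\mid n<\omega\}$. This condition forces that $\gamma\in\acc(\dot D)$ and $\dot D\cap\gamma\ne C_\gamma$.
\end{proof}

\begin{cor}\label{A}
The poset $\mathbb A(\kappa,\chi):=\add(\kappa,1)*\dot{\mathbb P}(\kappa,\chi)$ is $\chi$-directed closed and $\kappa$-strategically closed, and it forces $\mathcal E(\chi,\kappa)$.
\end{cor}

\begin{proof}
The first step forces $\kappa^{<\kappa}=\kappa$, and the second adds no sequences of length less than $\kappa$. Apply Lemma~\ref{poset} and Theorem~B.
\end{proof}

\subsection{Threading the sequence}

The next lemma is needed only for Clauses (6)(b), (7)(b) and (7)(c) of Theorem~A. Apart from its appeal to Theorem~B, it is known: see \cite[\S3.1]{FH} and \cite[\S3]{HL}, which build on \cite[\S10]{CFM}. We include the proof.

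\begin{lemma}\label{threading}
Let $\kappa$ be regular and uncountable. There is a two-step iteration $\mathbb R*\dot{\mathbb T}$, equivalent to a $\kappa$-directed closed poset, such that in $V^{\mathbb R}$:
\begin{enumerate}
\item $\mathcal E(\aleph_0,\kappa)$ holds;
\item $\mathbb T$ has size $\kappa$, and every stationary subset of $\kappa$ is forced to remain stationary by some condition of $\mathbb T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By beginning $\mathbb R$ with $\add(\kappa,1)*\add(\kappa^+,1)$, we may assume that $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. Force with $\mathbb P:=\mathbb P(\kappa,\aleph_0)$, which preserves these equations, and let $\langle C_\alpha\mid\alpha<\kappa\rangle$ be the generic sequence. Let $\mathbb T$ consist of $0$ and the limit ordinals below $\kappa$, where $t'$ extends $t$ if $C_{t'}$ end-extends $C_t$.

In $V^{\mathbb P}$, we recursively define posets $\mathbb Q_\eta$, for $\eta\le\kappa^+$. At each stage $\xi<\kappa^+$, we choose a $\mathbb Q_\xi$-name $\dot S_\xi$ for a subset of $\kappa$ and a $(\mathbb Q_\xi\times\mathbb T)$-name $\dot E_\xi$ for a club in $\kappa$ disjoint from $\dot S_\xi$. A condition in $\mathbb Q_\eta$ is a function $q$, with $\dom(q)\in[\eta]^{<\kappa}$, such that each $q(\xi)$ is a closed subset of $\kappa$ with a maximum and $q\restriction\xi\Vdash q(\xi)\cap\dot S_\xi=\emptyset$. The order is coordinatewise end-extension.

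Let $\mathbb Q:=\mathbb Q_{\kappa^+}$. Conditions that agree on their common domain are compatible, so, by the $\Delta$-system lemma, $\mathbb Q$ and $\mathbb Q\times\mathbb T$ have the $\kappa^+$-c.c. Thus there are only $\kappa^+$ nice names for subsets of $\kappa$, and each appears at a bounded stage. By the usual bookkeeping, we can arrange that every $\mathbb Q$-name for a subset of $\kappa$ that $\mathbb Q\times\mathbb T$ forces to be nonstationary is equivalent to some $\dot S_\xi$. Let $\mathbb R:=\mathbb P*\dot{\mathbb Q}$.

In $V$, let $\mathbb U_\eta$ be the set of conditions $(p,q,\gamma^p)\in\mathbb P*(\dot{\mathbb Q}_\eta\times\dot{\mathbb T})$ such that $q$ is a function in $V$ and
$$(p,q\restriction\xi,\gamma^p)\Vdash\max(q(\xi))\in\dot E_\xi\quad\text{for all }\xi\in\dom(q).$$

\begin{claim}
For every $\eta\le\kappa^+$, $\mathbb U_\eta$ is $\kappa$-directed closed and dense.
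\end{claim}

\begin{proof}
Let $W\s\mathbb U_\eta$ be directed and of size less than $\kappa$. Its first coordinates form a chain whose tops end-extend one another. Let $p$ be the strongest of them, if there is one, and their canonical limit otherwise. For $\xi$ in the union of the domains, let $q(\xi)$ be the union of the $\xi^{\text{th}}$ entries, together with its supremum. By induction on $\xi\le\eta$, the triple $(p,q\restriction\xi,\gamma^p)$ is in $\mathbb U_\xi$ and extends the restrictions of the members of $W$. Indeed, if this holds at some $\xi\in\dom(q)$, then the triple forces $\max(q(\xi))\in\dot E_\xi$, since $\dot E_\xi$ is closed. As $\dot S_\xi$ does not depend on the $\mathbb T$-coordinate, $(p,q\restriction\xi)$ forces $\max(q(\xi))\notin\dot S_\xi$. This proves closure.

We prove density by induction on $\eta$. Since $\mathbb P$ adds no short sequences, it suffices to extend conditions $(p,q,t)$ with $q\in V$ and $t\le\gamma^p$.

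$\br$ If $\eta=0$, replace $p$ by $p[t]$, and $t$ by $\gamma^p+\omega$.

$\br$ If $\eta=\xi+1$, extend $(p,q\restriction\xi,t)$ to a member of $\mathbb U_\xi$ that forces some ordinal $\delta$ above $q(\xi)$ into $\dot E_\xi$. Then use $q(\xi)\cup\{\delta\}$ as the $\xi^{\text{th}}$ entry, reading $q(\xi)$ as $\emptyset$ if $\xi\notin\dom(q)$. Note that $\delta$ can be arbitrarily large.

$\br$ If $\eta$ is a limit ordinal, we may assume that $\dom(q)$ is cofinal in $\eta$, so that $\cf(\eta)<\kappa$. Let $\langle\eta_i\mid i<\cf(\eta)\rangle$ be increasing and cofinal in $\eta$. Choose a decreasing sequence of conditions $u_i\in\mathbb U_{\eta_i}$ below $(p,q\restriction\eta_i,t)$. At step $i$, take a lower bound of the earlier ones in $\mathbb U_{\sup_{j<i}\eta_j}$, append the remaining entries of $q\restriction\eta_i$, and apply the induction hypothesis. A lower bound of all the $u_i$ in $\mathbb U_\eta$ is as required.
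\end{proof}

So $\mathbb R*\dot{\mathbb T}$ is equivalent to a $\kappa$-directed closed poset. The proof of the Claim also shows that $\mathbb Q$ adds a club disjoint from each $\dot S_\xi$, and that $\mathbb T$ adds a thread, namely the union of the $C_t$ over its generic filter.

Work in $V^{\mathbb R}$. Suppose that all of $\mathbb T$ forces a set $S\s\kappa$ to be nonstationary. Take a $\mathbb Q$-name for $S$, and modify it to be empty off a condition of the generic filter that forces this. The modified name is equivalent to some $\dot S_\xi$, so $S$ is nonstationary. This proves (2).

For (1), we still have $\kappa^{<\kappa}=\kappa$, so by Theorem~B it is enough to show that the generic sequence has no thread $D$ in $V^{\mathbb R}$. By genericity, the minima of the sets $C_t$ are unbounded in $\kappa$, so we can pick a nonzero $t\in\mathbb T$ with $\min(C_t)\ne\min(D)$. Forcing with $\mathbb T$ below $t$ adds a thread $D'$ with $\min(D')=\min(C_t)$, and it keeps $\kappa$ regular. Any $\alpha\in\acc(D)\cap\acc(D')$ now gives $D\cap\alpha=C_\alpha=D'\cap\alpha$, which is a contradiction.
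\end{proof}

\section{Consistency results}\label{consistency}

We begin with the clauses for which a known model already satisfies the hypotheses of Theorem~B. The Fodor-type reflection principle $\frp$ was introduced in \cite{frp}, where it is shown that $\frp(\aleph_2)$ implies $\refl(E^{\aleph_2}_{\aleph_0})$. The principle $\frp(<\aleph_3)$ amounts to $\frp(\aleph_2)$.

\begin{fact}[Miyamoto, \cite{Mi}]
If $\kappa$ is Mahlo in $L$, then some forcing extension of $L$ satisfies $\kappa=\aleph_2$, $\gch$ and $\frp(\aleph_2)$.
\end{fact}

\begin{cor}\label{frp}
Relative to a Mahlo cardinal, $\mathcal E(\aleph_0,\aleph_2)$ is consistent with the conjunction of $\frp(<\aleph_3)$ and $\refl(E^{\aleph_2}_{\aleph_0})$.
\end{cor}

\begin{proof}
Use the least Mahlo cardinal of $L$, which is not weakly compact in $L$, and apply Corollary~\ref{inL} in Miyamoto's model.
\end{proof}

\begin{defn}[Magidor--Shelah, \cite{MS}]
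Let $\lambda\le\nu$, with $\nu$ regular. Then $\Delta_{\lambda,\nu}$ holds if, given a stationary $S\s E^\nu_{<\lambda}$ and fewer than $\lambda$ finitary operations on $\nu$, there is $X\s\nu$, closed under the operations, such that $\otp(X)$ is a regular cardinal below $\lambda$ and $S\cap X$ is stationary in $\sup(X)$. We write $\Delta_\lambda$ if this holds for all regular $\nu\ge\lambda$.
\end{defn}

\begin{fact}[Fontanella--Hayut, \cite{FH}]
Let $\lambda:=\aleph_{\omega^2}$. Relative to infinitely many supercompact cardinals, there is a model of $\Delta_{\lambda,\lambda^+}$, $\square(\lambda^+)$ and $2^\lambda=\lambda^+$.\footnote{The cardinal arithmetic in this model and in Miyamoto's is also recorded in \cite[\S\S2.2, 4]{LR}.}
\end{fact}

Theorem~B applies in this model, and gives the following.

\begin{cor}\label{fh}
Relative to infinitely many supercompact cardinals, $\mathcal E(\aleph_0,\aleph_{\omega^2+1})$ is consistent with $\Delta_{\aleph_{\omega^2},\aleph_{\omega^2+1}}$.\qed
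\end{cor}

Next, we use the poset of Corollary~\ref{A}. The principle $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ says that, for any countably many finitary operations on $\aleph_{\omega+1}$, some set $X$ closed under them has $|X|=\aleph_1$ and $|X\cap\aleph_\omega|=\aleph_0$. It is consistent relative to large cardinals \cite{LMS}.

\begin{thm}\label{chang}
If $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$ holds, then, in some forcing extension, it holds along with $\mathcal E(\aleph_0,\aleph_{\omega+1})$.
\end{thm}

\begin{proof}
Let $\kappa:=\aleph_{\omega+1}$, and force with $\mathbb A(\kappa,\aleph_0)$. This preserves the cardinals up to $\kappa$ and forces $\mathcal E(\aleph_0,\kappa)$. Fix a condition $p$ and names for countably many operations on $\kappa$. By strategic closure, there is a decreasing $\kappa$-sequence below $p$ that decides their values one at a time. The decided values define operations in $V$, and Chang's conjecture gives a set $X$ for these. As $|X|<\kappa$, a single member of the sequence decides all the values on $X$, and so forces that $X$ is closed under the named operations.
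\end{proof}

\begin{thm}\label{supercompact}
If $\chi$ is supercompact, then there is a class forcing extension in which $\chi$ is supercompact and $\mathcal E(\chi,\kappa)$ holds for every regular $\kappa>\chi$.
\end{thm}

\begin{proof}
By Laver \cite{La}, we may assume that $\chi$ remains supercompact after any $\chi$-directed closed set forcing. Iterate along the ordinals, taking inverse limits at all limit ordinals. At stage $\alpha$, force with $\mathbb A(\alpha,\chi)$ if $\alpha$ is at that point a regular cardinal above $\chi$, and do nothing otherwise. Let $G$ be generic, and let $G_\alpha$ be its restriction to the first $\alpha$ stages.

Full-support iterations preserve directed closure and strategic closure \cite[\S7]{Cu}. So every set-length initial segment is $\chi$-directed closed, and the part after stage $\alpha$ is $(\alpha+1)$-strategically closed in $V[G_{\alpha+1}]$. As usual, it follows that $V[G]\models\zfc$ and that, for limit $\alpha$, every $\alpha$-sequence of ordinals in $V[G]$ lies in $V[G_{\alpha+1}]$.

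Given $\lambda\ge\chi$, the models $V[G]$ and $V[G_\alpha]$ have the same sets of rank below $\lambda+\omega$ for all large $\alpha$. Since $\chi$ is $\lambda$-supercompact in each $V[G_\alpha]$, it is $\lambda$-supercompact in $V[G]$. If $\kappa>\chi$ is regular in $V[G]$, then it is regular in $V[G_\kappa]$, so $\mathcal E(\chi,\kappa)$ holds in $V[G_{\kappa+1}]$. No subsets of $\kappa$ are added later, so it holds in $V[G]$.
\end{proof}

To obtain Martin's Maximum and Rado's Conjecture, we force them last. No preservation theorem for either principle is then required.

\begin{fact}\label{collapse}
Suppose that $\chi$ is supercompact.
\begin{enumerate}
\item \textup{(Foreman--Magidor--Shelah, \cite{FMS})} Some poset of size $\chi$ forces $\chi=\aleph_2$ and Martin's Maximum.
\item \textup{(Todorcevic, \cite{To83})} The poset $\coll(\aleph_1,{<}\chi)$, which has size $\chi$, forces $\chi=\aleph_2$ and Rado's Conjecture.
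\end{enumerate}
\end{fact}

\begin{cor}\label{mm}
Relative to a supercompact cardinal, each of Martin's Maximum and Rado's Conjecture is consistent with $\mathcal E(\aleph_2,\kappa)$ holding for every regular $\kappa>\aleph_2$.
\end{cor}

\begin{proof}
Force over the model of Theorem~\ref{supercompact} with either poset of Fact~\ref{collapse}. Let $\kappa>\chi$ be regular, and let $\mathcal G$ be a ground model graph on $\kappa$ witnessing $\mathcal E(\chi,\kappa)$. As $\kappa$ remains regular, every small subgraph in the extension lies in an initial segment of $\mathcal G$, and so has chromatic number at most $\chi=\aleph_2$.

Suppose that $p$ forces $\dot c:\kappa\to\theta$ to be a chromatic coloring, where $\theta<\kappa$. For each $\alpha<\kappa$, choose $p_\alpha\le p$ and $i_\alpha<\theta$ with $p_\alpha\Vdash\dot c(\alpha)=i_\alpha$. Then $\alpha\mapsto(p_\alpha,i_\alpha)$ is a chromatic coloring in the ground model with at most $\chi\cdot|\theta|<\kappa$ colors, which is a contradiction.
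\end{proof}

The remaining clauses use Lemma~\ref{threading}. Write $\refl^*(\kappa)$ if every $\kappa$-directed closed set forcing forces $\refl(\kappa)$.

\begin{fact}[Hayut--Lambie-Hanson, {\cite[\S3.3]{HL}}]\label{indestructible}
Relative to infinitely many supercompact cardinals, $\refl^*(\aleph_{\omega+1})$ is consistent. Relative to an inaccessible limit of supercompact cardinals, it is consistent that $\refl^*(\kappa)$ holds for the least inaccessible $\kappa$.
\end{fact}

\begin{thm}\label{stationary}
If $\refl^*(\kappa)$ holds, then $\refl(\kappa)$ and $\mathcal E(\aleph_0,\kappa)$ hold in a forcing extension with no new sequences of ordinals of length less than $\kappa$. In particular, the models of Fact~\ref{indestructible} yield Clauses \textup{(7)(b)} and \textup{(7)(c)} of Theorem~A.
\end{thm}

\begin{proof}
Force with the poset $\mathbb R$ of Lemma~\ref{threading}. Given a stationary $S\s\kappa$ in $V^{\mathbb R}$, force further with $\mathbb T$, keeping $S$ stationary. By $\refl^*(\kappa)$, the set $S$ now reflects at some $\alpha<\kappa$. As $\mathbb T$ adds no bounded subsets of $\kappa$, it reflects at $\alpha$ in $V^{\mathbb R}$.
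\end{proof}

\begin{thm}\label{delta}
If $\kappa$ is supercompact, then, in some forcing extension, $\kappa$ is inaccessible and $\Delta_\kappa$ and $\mathcal E(\aleph_0,\kappa)$ hold.
\end{thm}

\begin{proof}
Make the supercompactness of $\kappa$ indestructible \cite{La}, and force with the poset $\mathbb R$ of Lemma~\ref{threading}. In $V^{\mathbb R}$, the cardinal $\kappa$ is inaccessible and $\mathcal E(\aleph_0,\kappa)$ holds. Fix there a regular $\nu\ge\kappa$, a stationary $S\s E^\nu_{<\kappa}$, and fewer than $\kappa$ operations on $\nu$. By Lemma~\ref{threading}(2), we can force with $\mathbb T$ so that $\nu$ stays regular and $S$ stays stationary. For $\nu>\kappa$, this is because $|\mathbb T|=\kappa$.

In the resulting model, $\kappa$ is supercompact. Let $j$ be a $\nu$-supercompactness embedding. The set $j[\nu]$ lies in the target model, is closed under the images of the operations, and has order type $\nu<j(\kappa)$. Since $j$ is continuous at ordinals of cofinality less than $\kappa$, the set $j(S)\cap j[\nu]=j[S]$ is stationary in $\sup(j[\nu])$. By elementarity, there is a set $X$ as required by $\Delta_{\kappa,\nu}$. As $|X|<\kappa$, it belongs to $V^{\mathbb R}$, where it has the same properties.
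\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} J. E. Baumgartner, \emph{Generic graph construction}, J. Symbolic Logic 49 (1984), 234--240.

\bibitem{BR} A. M. Brodsky and A. Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. 245 (2019), 217--291.

\bibitem{BRY} A. M. Brodsky, A. Rinot and S. Yadai, \emph{Proxy principles in combinatorial set theory}, arXiv:2403.14815.

\bibitem{dBE} N. G. de Bruijn and P. Erd\H{o}s, \emph{A colour problem for infinite graphs and a problem in the theory of relations}, Indag. Math. 13 (1951).

\bibitem{Cu} J. Cummings, \emph{Iterated forcing and elementary embeddings}, Handbook of Set Theory, Springer, 2010, 775--883.

\bibitem{CFM} J. Cummings, M. Foreman and M. Magidor, \emph{Squares, scales and stationary reflection}, J. Math. Log. 1 (2001), 35--98.

\bibitem{FH} L. Fontanella and Y. Hayut, \emph{Square and Delta reflection}, Ann. Pure Appl. Logic 167 (2016), 663--683.

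\bibitem{FL} M. Foreman and R. Laver, \emph{Some downwards transfer properties for $\aleph_2$}, Adv. Math. 67 (1988), 230--238.

\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{frp} S. Fuchino, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy and T. Usuba, \emph{Fodor-type reflection principle and reflection of metrizability and meta-Lindel\"ofness}, Topology Appl. 157 (2010), 1415--1429.

\bibitem{HL} Y. Hayut and C. Lambie-Hanson, \emph{Simultaneous stationary reflection and square sequences}, J. Math. Log. 17 (2017), 1750010.

\bibitem{LR} C. Lambie-Hanson and A. Rinot, \emph{Reflection on the coloring and chromatic numbers}, Combinatorica 39 (2019), 165--214.

\bibitem{La} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978), 385--388.

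\bibitem{LMS} J.-P. Levinski, M. Magidor and S. Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. 69 (1990), 161--172.

\bibitem{MS} M. Magidor and S. Shelah, \emph{When does almost free imply free? (For groups, transversals, etc.)}, J. Amer. Math. Soc. 7 (1994), 769--830.

\bibitem{Mi} T. Miyamoto, \emph{On the consistency strength of the FRP for the second uncountable cardinal}, RIMS K\^oky\^uroku 1686 (2010).

\bibitem{Ri} A. Rinot, \emph{Chromatic numbers of graphs -- large gaps}, Combinatorica 35 (2015), 215--233.

\bibitem{Sh90} S. Shelah, \emph{Incompactness for chromatic numbers of graphs}, A Tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 361--371.

\bibitem{Sh13} S. Shelah, \emph{On incompactness for chromatic number of graphs}, Acta Math. Hungar. 139 (2013), 363--371.

\bibitem{To83} S. Todorcevic, \emph{On a conjecture of R. Rado}, J. London Math. Soc. (2) 27 (1983), 1--8.

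\bibitem{To87} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{Zy} A. A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik N.S. 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
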